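\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newcommand{\T}{{\rm T}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{Exact correspondence between the discrete Faddeev gravity and the connection form of Regge calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider Faddeev gravity with ten vector fields which are constant in the 4-simplices of a simplicial complex. Its first order action, due to Khatsymovsky, consists of the SO(10) connection form of the Regge action and a condition which violates the local SO(10) symmetry. So far the connection has been excluded from this action only in the leading order in the jumps of the fields.

We prove that the symmetry violating condition is exactly a gauge condition. Every configuration with sufficiently small jumps can be rotated into one where the condition holds and is nondegenerate. The bound on the jumps depends only on the largest number of edges at a vertex. At the nondegenerate configurations the discrete Faddeev equations coincide with those of the connection form of Regge calculus. In particular, every sufficiently fine regular triangulation of a closed oriented Riemannian 4-manifold carries ten fields for which the connection and vertical equations hold exactly and the action equals the Regge action. We also exclude the connection in closed form at finite jumps. The formula is exact after a higher order change of the condition, and it is valid through the third order for the original condition.
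\end{abstract}

keywords: Faddeev gravity; Regge calculus; discrete connection; gauge condition

MSC classes: 83C27; 53C05

\section{Introduction}

In Faddeev's formulation of gravity \cite{Fad}, the metric $g_{\lambda\mu}=f^A_\lambda f_{\mu A}$ is built from ten covariant vector fields, $A=1,\dots,10$, and the action is
\begin{equation}\label{cont}
S=\int \Pi^{AB}\,(f^\lambda_{A,\lambda}f^\mu_{B,\mu}-f^\lambda_{A,\mu}f^\mu_{B,\lambda})\sqrt g\,{\rm d}^4x ,\qquad \Pi_{AB}=\delta_{AB}-f^\lambda_Af_{\lambda B}.
\end{equation}
We use the Euclidean signature. The directions in the range of $\Pi$ are called vertical, and those spanned by the $f_\lambda$ horizontal. Vertical variations of $f$ give 24 linear equations for the 24 components of the torsion. Where this system is nondegenerate, the torsion vanishes and the remaining equations are Einstein's. Degenerate fields can give extra solutions \cite{KP}.

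Khatsymovsky \cite{Kh} studied this theory on fields which are constant in the 4-simplices. He discretized its first order form \cite{Kh1}. The result is the SO(10) connection representation of the Regge action \cite{Regge,Kh89}, supplemented by a condition on the connection which breaks the local SO(10) symmetry. The main result of \cite{Kh} is that excluding the connection reproduces (\ref{cont}) in the order $(\delta f)^2$, where $\delta f$ is the jump of the fields between neighboring simplices. The Regge action is obtained there only when the condition is dropped.

Later work has also been confined to the leading order. In \cite{Kh14} the classical equivalence with Regge calculus was found to be approximate in general, and it was asked whether the discrete Faddeev action can be specified so that the equivalence is exact. A parity odd term was included in \cite{Kh15}. Large jumps of $f$ were treated in \cite{Kh17,Kh18}, in the leading order in the remaining slow variations. The closest exact statement is in \cite{Kh18}. An auxiliary connection is inserted there into the condition, and the Regge action results if this connection is taken to be the exact rotation between neighboring frames. That choice makes the condition locally covariant, so it replaces the Faddeev model by another one.

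Here we obtain an exact correspondence with the original condition and with ten fields (table \ref{tab}). Section \ref{finite} excludes the connection at finite jumps. Section \ref{gauge} contains the main result, that the condition is an attainable and nondegenerate gauge condition. Section \ref{regge} draws the consequences for the equations of motion.

\begin{table}[h]
\centering
\caption{The discrete first order Faddeev action.}\label{tab}
\begin{tabular}{|l|l|l|}\hline
 & refs. \cite{Kh,Kh14,Kh15} & this paper\\ \hline
connection excluded & with error $O((\delta f)^3)$ & error $O((\delta f)^4)$ for (\ref{C}),\\
 & & exactly for (\ref{C'})\\ \hline
multipliers of the condition & neglected & zero at regular solutions\\ \hline
relation to Regge calculus & approximate & exact\\ \hline
\end{tabular}
\end{table}

Several ingredients are known from other fields. The rotation used in section \ref{finite} is the direct rotation of two subspaces \cite{Kato,DK}, and the product of polar factors is the discrete holonomy of \cite{SKA}. The result of section \ref{gauge} can be viewed as a lattice relative of the theorem that every connection is induced from a Grassmannian of sufficiently high dimension \cite{NR}. Scalar connections on graphs are realized by pairings of vectors in \cite{JLL}. The idea of removing a small error by the quadratic effect of normal oscillations, applied in stages, goes back to Nash \cite{Nash}. The difficulty in our problem is that the dimension is fixed to be ten.

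\section{Discrete first order Faddeev action}\label{def}

Let $K$ be a connected oriented combinatorial 4-manifold without boundary. If $K$ is infinite, only variations with finite support are considered. We denote the 4-simplices by $\sigma,\tau$, and the tetrahedron which they share, called a face, by $(\sigma\tau)$. For matrices we write
\[
\la X,Y\ra=\tfrac12{\rm Tr}\,X^\T Y,\qquad X_-=\tfrac12(X-X^\T),
\]
and $\|X\|$ is the operator norm.

The fields in $\sigma$ form a $10\times4$ matrix $f_\sigma$ of rank four. Its columns span the horizontal plane of $\sigma$. Let $n_\sigma$ be a positively oriented orthonormal frame of this plane, also a $10\times 4$ matrix, and let $P_\sigma=n_\sigma n_\sigma^\T$, $\Pi_\sigma=1-P_\sigma$. The connection $\Omega_{\sigma\tau}=\Omega_{\tau\sigma}^\T\in{\rm SO}(10)$ carries vectors from $\tau$ to $\sigma$.

List the 4-simplices around a triangle $\sigma^2$ in cyclic order as $\sigma_1,\dots,\sigma_N$, starting from a fixed base simplex $\sigma_1$. The curvature is $R=\Omega_{\sigma_1\sigma_2}\cdots\Omega_{\sigma_N\sigma_1}$. Take orthonormal horizontal vectors $m_1,m_2$ in $\sigma_1$, orthogonal to the triangle, such that the cycle runs in the direction from $m_1$ to $m_2$. Put $u=m_1m_2^\T-m_2m_1^\T$. The locally invariant part of the action of \cite{Kh}, normalized as in \cite{Kh15}, is
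\begin{equation}\label{S0}
S_0=2\sum_{\sigma^2}A\,\alpha,\qquad \alpha=\arcsin\la u,R\ra ,
\end{equation}
where $A$ is the area of the triangle. We always assume $|\la u,R\ra|<1$. Reversing the cycle replaces $(u,R)$ by $(-u,R^\T)$ and does not change $\alpha$.

An edge can have different lengths in different simplices. We shall consider three ways of dealing with this.
\begin{itemize}
\item[(a)] The $f_\sigma$ are independent, and $A$ is measured in the base simplex. This is the choice of \cite{Kh}.
\item[(b)] The $f_\sigma$ are independent, each edge is measured in one simplex assigned to it, and $A$ is found from these lengths by Heron's formula.
\item[(c)] The $f_\sigma$ are restricted so that each edge has the same length in all simplices.
\end{itemize}
Unless a version is named, our statements hold for all three. In each of them $S_0$ is invariant under the local rotations
\begin{equation}\label{G}
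f_\sigma\to G_\sigma f_\sigma,\qquad \Omega_{\sigma\tau}\to G_\sigma\Omega_{\sigma\tau}G_\tau^\T,\qquad G_\sigma\in{\rm SO}(10).
\end{equation}

On each face one of the two adjacent simplices, say $\sigma$, is selected, and the condition of \cite{Kh} is imposed,
\begin{equation}\label{C}
(P_\sigma\Omega_{\sigma\tau}P_\sigma)_-=0 .
\end{equation}
We shall also use the variant
\begin{equation}\label{C'}
(P_\sigma\Omega_{\sigma\tau}P_\tau P_\sigma)_-=0 .
\end{equation}
Both are linear in $\Omega$. They have the same continuum limit $P\omega P=0$, because $P\,{\rm d}P\,P=0$. The full action is $S_0$ plus the sum over the faces of $\la\Lambda,\cdot\,\ra$ applied to the left-hand side of the condition. The multiplier $\Lambda=P_\sigma\Lambda P_\sigma$ is antisymmetric.

Under variations $\delta f$ and $\delta\Omega_{\sigma\tau}=X_{\sigma\tau}\Omega_{\sigma\tau}$ we have
\begin{equation}\label{dS}
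\delta S_0=2\sum_{\sigma^2}\Big(\alpha\,\delta A+\frac{A}{\cos\alpha}\la\delta u,R\ra\Big)+\sum_{(\sigma\tau)}\la T_{\sigma\tau},X_{\sigma\tau}\ra ,
\end{equation}
\begin{equation}\label{T}
T_{\sigma\tau}=2\sum_{\sigma^2\subset(\sigma\tau)}\frac{A}{\cos\alpha}\,\Gamma^\T(uR^\T)_-\Gamma .
\end{equation}
In (\ref{T}) each cycle is oriented so that $\tau$ follows $\sigma$. The matrix $\Gamma$ is the part of the product $R$ standing to the left of $\Omega_{\sigma\tau}$, so that $\delta R=\Gamma X\Gamma^\T R$. With these orientations, the areas and bivectors of the four triangles of a face, all evaluated in $\sigma$, obey the closure relation
\begin{equation}\label{closure}
\sum_{\sigma^2\subset(\sigma\tau)}(Au)_{|\sigma}=0 .
\end{equation}

\section{Excluding the connection at finite jumps of the fields}\label{finite}

Call a connection \emph{adapted} if $\Omega_{\sigma\tau}P_\tau=P_\sigma\Omega_{\sigma\tau}$ on every face. For such a connection, (\ref{C}) and (\ref{C'}) coincide. Moreover, $R$ and $\Gamma$ map horizontal planes onto horizontal planes, so (\ref{T}) gives
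\begin{equation}\label{Thor}
T_{\sigma\tau}=P_\sigma T_{\sigma\tau}P_\sigma .
\end{equation}

Consider one face, and write $P=P_\sigma$, $Q=P_\tau$, $\Pi=\Pi_\sigma$, $M=n_\sigma^\T n_\tau$. We assume only that $\det M>0$; the jump need not be small. The singular values of $M$ are the cosines of the principal angles between the two planes, so $\|P-Q\|<1$. Define
\begin{equation}\label{D}
B=PQ+(1-P)(1-Q),\qquad C=[1-(P-Q)^2]^{1/2},\qquad D=C^{-1}B .
\end{equation}
The positive matrix $C$ commutes with $P$ and $Q$. Direct multiplication gives
\[
B^\T B=\tfrac12(B+B^\T)=C^2,\qquad BQ=PB=PQ,\qquad C^2P=PQP .
\]
Hence $D$ is orthogonal, and $\det D=1$ because $D+D^\T=2C$ is positive. It is adapted, and $PDP=CP$ is symmetric, so it obeys both conditions. Since $n_\sigma^\T C^2n_\sigma=MM^\T$, its horizontal action is
\begin{equation}\label{U}
Dn_\tau=n_\sigma U_{\sigma\tau},\qquad U_{\sigma\tau}=(MM^\T)^{-1/2}M\in{\rm SO}(4).
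\end{equation}

Conversely, let $\Omega$ be adapted, $\Omega n_\tau=n_\sigma W$. Then $n_\sigma^\T\Omega n_\sigma=WM^\T$. Suppose that this matrix is symmetric, as (\ref{C}) requires, and positive, as it then is for $\Omega$ close to 1. The uniqueness of the polar decomposition gives $W=U_{\sigma\tau}$. Therefore
\begin{equation}\label{ZD}
\Omega=ZD ,
\end{equation}
where $Z$ rotates only the vertical space of $\sigma$. The value of $S_0$ does not depend on $Z$. It is
\begin{equation}\label{S2}
S(f)=2\sum_{\sigma^2}A\arcsin\big\la\, n_{\sigma_1}^\T u\,n_{\sigma_1},\ U_{\sigma_1\sigma_2}U_{\sigma_2\sigma_3}\cdots U_{\sigma_N\sigma_1}\big\ra .
\end{equation}

Let us check the connection equations on (\ref{ZD}). For the condition (\ref{C'}) they read $T+(\Lambda Q\Omega^\T)_-=0$. We have $\Lambda QD^\T Z^\T=\Lambda\,PQP\,C^{-1}=\Lambda C$, so they become
\begin{equation}\label{Lyap}
T+\tfrac12(\Lambda C+C\Lambda)=0 .
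\end{equation}
By (\ref{Thor}) both terms are horizontal. Since $C$ is positive, there is a unique solution $\Lambda$. All the connection equations are therefore satisfied.

For the condition (\ref{C}) the equations read $T+(\Lambda\Omega^\T)_-=0$. On (\ref{ZD}) they hold with $\Lambda=0$ if $T=0$. In general their mixed block requires $\Lambda D^\T\Pi=0$. The matrix $\Pi DP=-C^{-1}\Pi QP$ has rank four when the two planes meet only at the origin. In this generic case $\Lambda=0$ is forced, and (\ref{ZD}) is a solution only if $T=0$.

Nevertheless, (\ref{S2}) describes the original action beyond the leading order. Let the jumps be $O(\delta f)$. Let the shapes of the simplices and the numbers $N$ be bounded, and let the areas be of order one. Then $D=1+PQ-QP+O((\delta f)^2)$, so that
\[
(D-1)f^\mu(\sigma)=\Pi\,[f^\mu(\sigma)-f^\mu(\tau)]+O((\delta f)^2).
\]
This is the approximate solution found in \cite{Kh}. Any connection which agrees with that solution to the stated accuracy has the form $\Omega=e^XZD$ with $X=O((\delta f)^2)$ and $Z=1+O(\delta f)$. Suppose that it obeys (\ref{C}). Since $\Pi DP=O(\delta f)$ and $PDP$ is symmetric, this gives $PXP=O((\delta f)^3)$. By (\ref{T}) and (\ref{closure}), $T=O(\delta f)$ at $ZD$. Then (\ref{Thor}) shows that, per face,
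\begin{equation}\label{err}
S_0(f,\Omega)-S(f)=\la T,PXP\ra+O(X^2)=O((\delta f)^4).
\end{equation}

To see the expansion of (\ref{S2}), take a basis in which $n_{\sigma_1}$ consists of the first four unit vectors. Choose the frames around the triangle with the lower $6\times4$ block $y_i=O(\delta f)$ and the upper block $(1-y_i^\T y_i)^{1/2}$. Then $U_{\sigma_i\sigma_{i+1}}=1+(y_i^\T y_{i+1})_-+O((\delta f)^4)$, and the triangle contributes
\begin{equation}\label{third}
2A\Big\la u,\ \sum_{i=1}^NP_{\sigma_i}\Pi_{\sigma_1}P_{\sigma_{i+1}}\Big\ra+O((\delta f)^4),\qquad \sigma_{N+1}=\sigma_1 .
\end{equation}
In version (a), let the coordinates $x^3,x^4$ run from 0 to 1 along two edges of the triangle. Then $2Au=\sqrt g\,(f^1f^{2\T}-f^2f^{1\T})$ in $\sigma_1$. Also $\Pi_{\sigma_1}P_{\sigma_i}f^\lambda(\sigma_1)=\Pi_{\sigma_1}f^\lambda(\sigma_i)+O((\delta f)^2)$. The leading term of (\ref{third}) is therefore
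\[
\tfrac12\sqrt g\,\Pi^{AB}\sum_{i=1}^N[f^1_A(\sigma_i)f^2_B(\sigma_{i+1})-f^1_A(\sigma_{i+1})f^2_B(\sigma_i)],
\]
in agreement with \cite{Kh,Kh15}. Version (b) changes $A$ by $O(\delta f)$, and hence the contribution by $O((\delta f)^3)$. This is the order in which the value of (\ref{cont}) on piecewise constant fields depends on the regularization \cite{Kh}.

Thus, \emph{with the condition (\ref{C'}) the connection (\ref{ZD}) is an exact solution at finite jumps, and the action is (\ref{S2}). With the condition (\ref{C}) the same formula holds through the third order in the jumps.}

\section{The SO(10) violating condition as a gauge condition}\label{gauge}

After a rotation (\ref{G}), the condition (\ref{C}) takes the form
\begin{equation}\label{F}
F_{\sigma\tau}(G)\equiv(n_\sigma^\T\,\Omega_{\sigma\tau}\,G_\tau^\T G_\sigma\,n_\sigma)_-=0 .
\end{equation}
For (\ref{C'}), $\Omega_{\sigma\tau}$ is replaced here by $\Omega_{\sigma\tau}P_\tau$. These are six equations per face.

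Call a configuration obeying the condition \emph{regular} if it has the following property: whenever matrices $\lambda_{\sigma\tau}\in{\rm so}(4)$ satisfy $\sum\la\lambda_{\sigma\tau},\delta F_{\sigma\tau}\ra=0$ for every infinitesimal rotation in a single simplex, they all vanish. For finite $K$ this means that the derivative of $F$ with respect to $G$ is onto, which is an open property. Regularity is the discrete counterpart of the nondegeneracy of Faddeev's vertical equations. It fails for constant $f$ and $\Omega=1$, so (\ref{F}) cannot be solved by linearizing at that point.

We shall prove the following statement.

\medskip\noindent
{\bf Theorem.} \emph{For every integer $q$ and every $\kappa>0$ there is $\varepsilon=\varepsilon(q,\kappa)>0$ with the following property. Suppose that at most $q$ edges meet at each vertex of $K$, and that $K$ is not the boundary of a 5-simplex. Suppose that on every face}
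\begin{equation}\label{small}
\|P_\sigma-P_\tau\|\le\varepsilon,\qquad\|\Omega_{\sigma\tau}-1\|\le\varepsilon .
\end{equation}
\emph{Then there is a rotation (\ref{G}) with $\|G_\sigma-1\|<\kappa$ after which the configuration obeys (\ref{C}) and is regular. The same holds for (\ref{C'}).}
\medskip

The number $\varepsilon$ does not depend on the size or the topology of $K$. The proof has four steps.

\medskip\noindent
\emph{1. A linear system.} Let $a_1,\dots,a_4$ be the unit vectors of $\mathbb R^4$, and let $a_5=(1,0,1,0)$, $a_6=(1,1,1,1)$. For four points $t_0,\dots,t_3\in\mathbb R^6$, consider the equations
\begin{equation}\label{lin}
\sum_{k=0}^3\lambda_k=0,\qquad\sum_{k=0}^3t_k^\beta\,\lambda_ka_\beta=0\quad(\beta=1,\dots,6),\qquad\lambda_k\in{\rm so}(4).
\end{equation}
There is no summation over $\beta$. We claim that for generic points, even with $t_0=0$, the only solution is zero.

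Put $L(x)=x_1\lambda_1+x_2\lambda_2+x_3\lambda_3$ and $x^\beta=(t_1^\beta-t_0^\beta,\,t_2^\beta-t_0^\beta,\,t_3^\beta-t_0^\beta)$. After $\lambda_0$ is excluded, the system is $L(x^\beta)a_\beta=0$. The component of this vector along $a_\beta$ vanishes identically, so there are 18 equations for 18 unknowns. The determinant is a polynomial in the $x^\beta$, and it is enough to find one point where it is nonzero. Take
\[
x^1,\dots,x^6=(1,0,0),\ (0,1,0),\ (0,0,1),\ (1,1,1),\ (0,1,1),\ (1,1,0).
\]
The equations with $\beta\le4$ say that the linear form $L_{ab}(x)$ vanishes at $x^a$ and $x^b$. Hence
\begin{gather*}
L_{12}=c_1x_3,\qquad L_{13}=c_2x_2,\qquad L_{23}=c_3x_1,\\
L_{14}=c_4(x_2-x_3),\qquad L_{24}=c_5(x_3-x_1),\qquad L_{34}=c_6(x_1-x_2).
\end{gather*}
The equation with $\beta=5$ is $(c_2,-c_1,-c_2,c_6)=0$. After this, the one with $\beta=6$ is $(c_4,\,c_3-c_5,\,-c_3,\,c_5-c_4)=0$. All the $c$'s vanish, which proves the claim.

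Consequently there are arbitrarily large finite sets in $\mathbb R^6$, containing 0, such that (\ref{lin}) has only the zero solution for any four distinct points of the set. We call the points of such a set \emph{labels}.

\medskip\noindent
\emph{2. Dividing the complex into patches.} Call a vertex \emph{good} if its link is not the boundary of a 4-simplex. Every 4-simplex has a good vertex. Indeed, suppose that two adjacent vertices are both not good. Then their stars together form the boundary of a 5-simplex, which must be the whole of $K$.

Color the good vertices by $1,\dots,q^2+1$, so that vertices joined by a path of at most two edges have different colors. This can be done one vertex at a time. Assign each 4-simplex to its good vertex of the smallest color. The simplices assigned to $v$ form the \emph{patch} of $v$. It lies in the star of $v$, and we give it the color of $v$.

Adjacent simplices from different patches have different colors. We say that a face is \emph{owned} by a patch if it joins two simplices of the patch, or joins the patch to a patch of larger color. In the latter case the face is called \emph{outgoing}. Every face has exactly one owner.

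Let $\sigma$ belong to the patch of $v$. Its neighbor across a face containing $v$ also contains $v$, and so it lies in the same patch or in one of smaller color. Therefore \emph{each simplex has at most one outgoing face}, the one opposite to $v$.

\medskip\noindent
\emph{3. One patch with flat data.} Consider the equations (\ref{F}) on the faces owned by one patch. The unknowns are the $G_\sigma$ in this patch. Take the flat data: $\Omega=1$, all the frames equal to the frame $n_*$ of the first four unit vectors, and $G=1$ beyond the outgoing faces. For both conditions we then have $F_{\sigma\tau}=[(G_\tau n_*)^\T G_\sigma n_*]_-=-F_{\tau\sigma}$. We show that there are solutions, arbitrarily close to $G=1$, at which the derivative of $F$ is onto.

Put
\[
G_\sigma=\exp\left[\eta\begin{pmatrix}0&-y_\sigma^\T\\ y_\sigma&0\end{pmatrix}\right]\exp\left[\eta^2\begin{pmatrix}\xi_\sigma&0\\0&0\end{pmatrix}\right].
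\]
Here $y_\sigma$ is a $6\times4$ matrix and $\xi_\sigma\in{\rm so}(4)$; both are zero beyond the outgoing faces. The function $\eta^{-2}F$ is analytic at $\eta=0$, and
\begin{equation}\label{model}
\eta^{-2}F_{\sigma\tau}=\xi_\sigma-\xi_\tau+(y_\tau^\T y_\sigma)_-+O(\eta^2).
\end{equation}
Give each simplex of the patch a nonzero label $t_\sigma$, and use the label 0 beyond the outgoing faces. Set $\xi_\sigma=0$, and let the $\beta$-th row of $y_\sigma$ be $t_\sigma^\beta a_\beta^\T$. Then $y_\tau^\T y_\sigma=\sum_\beta t^\beta_\tau t^\beta_\sigma a_\beta a_\beta^\T$ is symmetric, so (\ref{model}) vanishes at $\eta=0$.

Suppose that the derivative of (\ref{model}) with respect to $(\xi,y)$ is onto at this point. Then the implicit function theorem gives, for all small $\eta\ne0$, the solutions we need. It remains to choose the labels so that the derivative is onto.

Let $\lambda_{\sigma\tau}=-\lambda_{\tau\sigma}\in{\rm so}(4)$, defined on the owned faces, be orthogonal to the range of the derivative. Varying $\xi_\sigma$ and $y_\sigma$, we get for each $\sigma$ in the patch
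\begin{equation}\label{stress}
\sum_\tau\lambda_{\sigma\tau}=0,\qquad\sum_\tau t_\tau^\beta\,\lambda_{\sigma\tau}a_\beta=0\quad(\beta=1,\dots,6).
\end{equation}
The sums run over the owned faces of $\sigma$. We must show that $\lambda=0$. Step 1 gives the following rule.
\begin{quote}
If the owned faces of $\sigma$ on which $\lambda$ is not yet known to vanish lead to at most four different labels, then the sum of $\lambda_{\sigma\tau}$ over the faces leading to any one label is zero.
\end{quote}
Call $\sigma$ \emph{cleared} if $\lambda$ vanishes on all its owned faces. Call it \emph{ordinary} if its owned faces lead to pairwise different labels. A simplex has five faces. By the rule, an ordinary simplex is therefore cleared as soon as one of its faces is not owned by the patch or carries $\lambda=0$. In particular, an ordinary neighbor of a cleared simplex is cleared.

Suppose first that the patch of $v$ is not the whole star of $v$. Choose all the labels different. Every simplex is then ordinary, since it has at most one outgoing face. The star is connected through the faces containing $v$. So each simplex of the patch is joined, within the patch, to one which borders on the rest of the star. The latter simplex has a face which is not owned by the patch. Hence all the simplices are cleared.

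Suppose now that the patch is the whole star. Take a simplex $s$ in it. For each vertex $p\ne v$ of $s$, let $p'$ be the new vertex of the neighbor of $s$ opposite to $p$. The four vertices $p'$ cannot all coincide, since otherwise the link of $v$ would be the boundary of a 4-simplex. Choose $p,r$ with $p'\ne r'$. Let $\Delta$ be the triangle of $s$ spanned by the other three vertices; it contains $v$. The two neighbors in question are
\[
j=\Delta\cup\{r,p'\},\qquad k=\Delta\cup\{p,r'\}.
\]
Give $j$ and $k$ the same label, and choose all the other labels different.

Only a common neighbor of $j$ and $k$ can fail to be ordinary. Such a simplex contains $\Delta$, one of $r,p'$, and one of $p,r'$. The simplex $\Delta\cup\{r,r'\}$ cannot occur, because the face $\Delta\cup\{r\}$ already belongs to $s$ and $j$. The simplex $\Delta\cup\{p,p'\}$ is excluded in the same way. The possible exceptions are thus $s$ and, if it is in $K$, the simplex $s'=\Delta\cup\{p',r'\}$.

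Choose a vertex $w\ne v$ of $\Delta$, and let $m$ be the neighbor of $s$ opposite to $w$. The simplex $s$ sees at most four labels, and the label of $m$ occurs once. By the rule, $\lambda_{sm}=0$. Now consider the cycle of simplices around the triangle $s\setminus\{p,w\}$. It contains $j,s,m$ in succession. All its members contain $v$ and $r$, so it lies in the star and avoids $s'$. Go round this cycle from $m$ to $j$ without passing through $s$. All the simplices met are ordinary, and they are cleared one after another.

In particular, $j$ is cleared. The remaining faces of $s$ lead to different labels and are at most four in number, so $s$ is cleared. The same holds for $s'$. Since the star is connected, all its simplices are cleared. Thus $\lambda=0$ in both cases.

\medskip\noindent
\emph{4. Joining the patches.} A solution with surjective derivative persists under a small change of the data. For given $q$ there are only finitely many combinatorial types of patches with their outgoing faces. Step 3 therefore gives, for each $\kappa>0$, a number $\rho(\kappa)\in(0,\kappa)$ with the following property. Suppose that the matrices $\Omega$ and the frames entering the equations of a patch, and the $G$ beyond its outgoing faces, are within $\rho(\kappa)$ of the flat data. Then these equations have a solution with $\|G_\sigma-1\|<\kappa$ and with surjective derivative. The function $\rho$ depends only on $q$.

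Put $\kappa_1=\kappa$ and $\kappa_{c+1}=\rho(\kappa_c)$. By (\ref{small}), the horizontal planes in a star and in its adjacent simplices are within ${\rm const}(q)\,\varepsilon$ of one plane. After a choice of frames and a constant rotation of $\mathbb R^{10}$, the frames are within ${\rm const}(q)\,\varepsilon$ of $n_*$. These operations only conjugate $F$, $\Omega$ and $G$. Choose $\varepsilon$ so small that all these deviations from the flat data are less than $\kappa_{q^2+2}$.

Now solve the equations patch by patch, in the order of \emph{decreasing} color, using the tolerance $\kappa_c$ for the color $c$. The equations owned by a patch of color $c$ contain, besides its own $G_\sigma$, only those of larger colors. The latter are already fixed and lie within $\kappa_{c+1}=\rho(\kappa_c)$ of 1. So each step is possible, and it does not disturb the equations solved before. This gives (\ref{F}) on all the faces.

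To prove regularity, let $\lambda$ be orthogonal to all the variations of $F$, and proceed in the order of \emph{increasing} color. The rotations in a patch affect only the faces owned by it or by patches of smaller color. On the latter, $\lambda=0$ by induction. The derivative for the patch is onto, so $\lambda=0$ on its own faces as well. The theorem is proved.

\section{Correspondence between the discrete Faddeev gravity and Regge calculus}\label{regge}

Consider a regular solution of all the equations of the full action, with either condition. The action is stationary, in particular, under the rotations (\ref{G}). These leave $S_0$ unchanged, so $\sum\la\lambda,\delta F\ra=0$ with $\lambda=n_\sigma^\T\Lambda n_\sigma$. By regularity,
\begin{equation}\label{L0}
\Lambda=0 .
\end{equation}
The equations then state that $S_0$ is stationary with no condition on $\Omega$.

Conversely, take a stationary point of $S_0$ satisfying the hypotheses of the theorem. Rotate it into a regular configuration obeying the condition. It remains stationary, and so it solves the full equations with $\Lambda=0$.

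Thus, \emph{at the regular configurations the equations of the discrete Faddeev gravity are exactly those of the SO(10) connection form of Regge calculus. Every solution of the latter which satisfies the hypotheses of the theorem is obtained in this way, up to a local rotation.} Only the invariance of $S_0$ has been used. The statement therefore remains true with a cosmological term, or with the parity odd term of \cite{Kh15}.

Next we realize a given Regge geometry, that is, a set of edge lengths on $K$. Let the defect angles be less than $\pi/2$ in absolute value. Choose an oriented orthonormal basis in each flat simplex. Let $E_{\sigma\tau}\in{\rm SO}(4)$ be the parallel transport obtained by unfolding $\tau$ and $\sigma$ into one flat space. Suppose that there are orthonormal frames $n^0_\sigma$ in $\mathbb R^{10}$ with
\begin{equation}\label{approx}
\|n^0_\sigma E_{\sigma\tau}-n^0_\tau\|\le\varepsilon' .
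\end{equation}
Each frame embeds its flat simplex isometrically and so defines fields $f^0_\sigma$. There are rotations $\Omega^0_{\sigma\tau}=1+O(\varepsilon')$ which take $n^0_\tau$ to $n^0_\sigma E_{\sigma\tau}$.

Let $K$ be as in the theorem. If $\varepsilon'$ is small enough, depending on $q$ and $\kappa$ only, the theorem applies to $(f^0,\Omega^0)$. It gives a regular configuration $(f,\Omega)$ which obeys the original condition (\ref{C}), has the prescribed edge lengths, and still satisfies $\Omega_{\sigma\tau}n_\tau=n_\sigma E_{\sigma\tau}$. This connection is adapted, and it is close to 1 for small $\kappa$. It therefore has the form (\ref{ZD}), with $U_{\sigma\tau}=E_{\sigma\tau}$.

We evaluate (\ref{dS}) on this configuration. The computation of $T$ is that of \cite{Kh89,Kh}. The curvature acts in the horizontal plane as $\exp(\alpha u)$, where $\alpha$ is the defect angle. So (\ref{S0}) and (\ref{S2}) both equal the Regge action $2\sum A\alpha$. Further, $(uR^\T)_-=u\cos\alpha$ and $\Gamma^\T u\Gamma=u_{|\sigma}$. By (\ref{T}) and (\ref{closure}), $T=0$.

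Any variation of the unit simple bivector $u$ has the form $\delta u=\zeta u-u\zeta$ with $\zeta\in{\rm so}(10)$. Since $R$ commutes with $u$, we get $\la\delta u,R\ra=0$. Hence, for all variations of $f$ and $\Omega$,
\begin{equation}\label{final}
\delta S_0=2\sum_{\sigma^2}\alpha\,\delta A .
\end{equation}

Variations of $\Omega$ and vertical variations of $f$ do not change the areas in the first order. The corresponding equations are therefore satisfied with $\Lambda=0$. In versions (b) and (c), $A$ is the usual function of one length $l_{\sigma^1}$ per edge, and these lengths can be varied independently. By (\ref{L0}) and (\ref{final}), the full system holds if and only if
\begin{equation}\label{Req}
\sum_{\sigma^2\supset\sigma^1}\alpha\,\frac{\partial A}{\partial l_{\sigma^1}}=0\qquad\text{for all edges }\sigma^1 .
\end{equation}
These are the Regge equations. In version (a) the metric of each simplex is varied separately. The sum in (\ref{Req}) must then vanish separately for the triangles based in each simplex, which is a stronger requirement. This is the reason for introducing version (b), in which the fields remain independent and the leading order of the action is unchanged.

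It remains to show that (\ref{approx}) holds in the cases of interest. Let $(\mathcal M,g)$ be a closed oriented smooth Riemannian 4-manifold. It admits a smooth field $f^0:T\mathcal M\to\mathbb R^{10}$ which is isometric on each tangent space. To get one, take the differential of an embedding of $\mathcal M$ in $\mathbb R^8$ and replace it by its polar factor with respect to $g$.

We use the following result of Cheeger, M\"uller and Schrader \cite{CMS}. There are geodesic triangulations of $\mathcal M$ with edge lengths at most $h\to0$ and simplex volumes at least ${\rm const}\cdot h^4$. If the simplices are made flat with the same edge lengths, then the defect angles tend to zero, and $2\sum A\alpha$ tends to the Hilbert-Einstein action of $g$. For these triangulations $q$ is bounded, as a comparison of volumes shows.

Choose a vertex $x_\sigma$ in each simplex. In normal coordinates at $x_\sigma$, the distances between the vertices are Euclidean with relative accuracy $O(h^2)$. This identifies the vectors of the flat simplex with $T_{x_\sigma}\mathcal M$, by a linear map which is an isometry up to $O(h^2)$. Replace this map by its polar factor and compose it with $f^0(x_\sigma)$ to obtain $n^0_\sigma$.

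For adjacent simplices, the two identifications agree on the common face up to $O(h^2)$, after the parallel transport from $x_\tau$ to $x_\sigma$. Being orientation preserving isometries, they then agree on the normal to the face as well. The field $f^0$ changes by $O(h)$ under this transport. So (\ref{approx}) holds with $\varepsilon'=O(h)$.

Thus, \emph{every sufficiently fine triangulation of this kind carries ten piecewise constant fields and a connection which obey the original condition (\ref{C}), solve the connection and vertical equations exactly, and give exactly the Regge action. In versions (b) and (c) the remaining equations are the Regge equations.} As $h\to0$, the action tends to the Hilbert-Einstein action. We can also let $\kappa\to0$, so that the fields tend uniformly to $f^0$.

\section{Discussion}

As an illustration of section \ref{finite}, take the hypercubic lattice considered in \cite{Kh}; the derivation of (\ref{S2}) does not depend on the shape of the cells. Let $U_\lambda(x)$ be the orthogonal polar factor of $n^\T(x)\,n(x+\hat\lambda)$. The action is
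\[
S=2\sum_x\sum_{\lambda<\mu}A_{\lambda\mu}\arcsin\big\la\, n^\T u_{\lambda\mu}n,\ U_\lambda(x)\,U_\mu(x+\hat\lambda)\,U^\T_\lambda(x+\hat\mu)\,U^\T_\mu(x)\big\ra ,
\]
where $A_{\lambda\mu}u_{\lambda\mu}=\sqrt g\,(f^\lambda f^{\mu\T}-f^\mu f^{\lambda\T})$ and $n$ are taken at $x$. It is a plaquette action whose link variables are explicit functions of the ten fields.

The theorem of section \ref{gauge}, on the other hand, uses the simplicial structure. It also uses the number of fields. With $d$ fields the system (\ref{lin}) would give $3(d-4)$ equations for 18 unknowns, so Faddeev's value $d=10$ is the smallest one for which this argument works. The same proof applies to any $d>10$.

To summarize, the condition which distinguishes the discrete Faddeev action from the connection form of the Regge action can be reached by a local rotation, and it can be made nondegenerate. Its multipliers then vanish on the equations of motion. This is the exact discrete counterpart of the vanishing of torsion in the continuum theory. It gives the exact classical equivalence asked for in \cite{Kh14}, at the regular configurations and with both theories defined by their first order forms.

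The limits of this statement are as follows. We have not constructed a smoothing of the fields in (\ref{cont}) which reproduces the discrete action. Nothing is asserted about the configurations which are not regular. The connection form of the Regge action may itself have stationary points with a connection other than the Levi-Civita one, and we have not excluded them. Finally, the proof gives no numerical value of $\varepsilon(q,\kappa)$. The jumps of the constructed fields tend to zero with $h$, but they need not be $O(h)$. These fields oscillate on the scale of a simplex, so they are outside the regime of smooth fields in which the approximate equivalence of \cite{Kh14} was derived.

\end{document}
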